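\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vst}{V^\star}
\newcommand{\yst}{y^\star}
\newcommand{\hst}{h^\star}
\newcommand{\BR}{\operatorname{BR}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{Calibrated Stackelberg Games Revisited:\\ A Short Proof by Random Dilution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
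\maketitle

\begin{abstract}
Haghtalab, Podimata, and Yang proved that a principal facing an agent who best
responds to calibrated forecasts can learn to earn the Stackelberg value, and
cannot earn more. Their proof builds a conservative membership oracle and passes
it to a general algorithm for convex optimization with membership queries. We
give a short, self-contained proof. Convergence to the Stackelberg value follows
from a greedy rule that needs no knowledge of the calibration rate. The
finite-time bound follows from one further observation: if a strategy is mixed
with a random amount of an interior point of a best-response polytope, then the
probability that it lies outside the polytope is a convex function of the
strategy. Plain stochastic gradient ascent therefore applies. We recover the
original bound in all its parameters. For calibration rate $t^{-1/\beta}$ we also
improve its dependence on the horizon from $T^{-1/(14\beta)}$ to
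$T^{-1/(2\beta+5)}$, up to logarithms.
\end{abstract}

\section{Introduction}

In a Stackelberg game, a principal commits to a mixed strategy and an agent best
responds. The most the principal can earn is the Stackelberg value $\Vst$. In the
\emph{Calibrated Stackelberg Games} (CSGs) of Haghtalab, Podimata, and
Yang~\cite{HPY}, the game is repeated and both players know less. The principal
does not know the agent's utility. The agent does not see the current strategy,
and responds to a forecast of it that is only required to be calibrated. The main
theorem of~\cite{HPY} says that $\Vst$ is still the right benchmark.

\begin{theorem}[Informal; {\cite[Theorems 1.1, 3.1 and 3.2]{HPY}}]\label{thm:informal}
Against a calibrated agent, no principal earns more than $\Vst+o(1)$ per round.
An efficient learning algorithm earns $\Vst-o(1)$ per round, with an error that is
polynomially small in the horizon when the calibration error is.
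\end{theorem}

\subsection{A Direct Route to the Stackelberg Value}

The upper bound is easy, and the work lies in the learning algorithm. The original
proof constructs a membership oracle for shrunken best-response polytopes, which
it analyzes with an estimate for spherical caps. It calls this oracle at three
different accuracies, to find starting points, to optimize, and to certify the
results. The optimization step is imported from~\cite{HLNW}. That work rests on
the reduction from membership to separation of~\cite{LSV}, which in turn calls the
cutting-plane method of~\cite{LSW}.

\medskip\noindent\textbf{Q.} \emph{How much of this machinery does the theorem need?}
\medskip

We show that two elementary observations replace it.

\paragraph{Candidates need no certificate.}
Give the principal a list of strategies, and let her always replay the one whose
latest block of rounds paid best. If one entry is reliably good, each other entry
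can disappoint her at most once. With a dense list, this already proves
convergence to $\Vst$ (Theorem~\ref{thm:limit}).

\paragraph{Random dilution makes the feedback convex.}
For a rate, the list must be short. Let $c$ be an interior point of the optimal
best-response polytope $P$. \emph{Dilute} a strategy $z$ to $(z+sc)/(1+s)$, with
$s$ uniform in a long interval. The probability of landing outside $P$ is
proportional to the least dilution that brings $z$ into $P$, and this is a convex
function of $z$. One yes/no observation of the agent is thus a nearly unbiased
sample of a convex penalty, which is all that gradient ascent requires
(Theorem~\ref{thm:rate}).

\medskip
The only outside tools we use are the Azuma--Hoeffding inequality and the
divergence theorem. The proof covers both tie-breaking rules of~\cite{HPY} and
implies the finite-time bound stated there (Corollary~\ref{cor:rate}). The first
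observation also handles continuous games (Section~\ref{sec:continuous}). We do
not revisit the separate results of~\cite{HPY} on constructing forecasters and on
non-adaptive calibration.

\subsection{Related work}

\paragraph{Stackelberg games against learning agents.}
The closest work is~\cite{HPY}, and we know of no other proof of its finite-time
bound. We keep its proof of the upper bound, its device of repeating a strategy
until calibration forces a response, and its use of random starting points.
Brown, Schneider, and Vodrahalli~\cite{BSV} simulate best-response queries against
agents with no adaptive regret, and take the query algorithm as given. For known
utilities, Deng, Schneider, and Sivan~\cite{DSS} attain $\Vst$ by moving the
optimal commitment slightly into its polytope, as we do in our last step. They
also prove the upper bound for agents with no swap regret. For unknown utilities,
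external regret alone does not suffice~\cite{ZMM}, and local equilibria are
studied in~\cite{ADY}.

\paragraph{Optimization with membership queries.}
Our penalty is the Minkowski gauge of $P$ about $c$, shifted and truncated.
Reformulating constraints through a gauge or a similar function is a known
idea~\cite{Ren,LSV,Mha,LBGH}. With a membership oracle, the function is usually
evaluated by binary search and then differentiated numerically. We instead
compare it with a uniformly random threshold, the standard dithering trick for
obtaining an unbiased estimate from one bit.

\paragraph{Bandit methods.}
The one-point gradient estimate is that of Flaxman, Kalai, and McMahan~\cite{FKM},
and the telescoping analysis of projected gradient steps is classical~\cite{Zin}.
This estimate is already used in~\cite{HPY} for continuous games, where the
principal's value is assumed concave. Dilution makes it applicable to finite
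games, where the value is discontinuous. Our greedy rule is a relative of
win-stay, lose-shift~\cite{Rob}. What we contribute is the combination of these
ingredients and the short proof that results.

\section{Model \& Preliminaries}

\paragraph{Games.}
The principal has $m\ge2$ actions and the agent has $k$. Let $\Delta\subset\R^m$
be the simplex of mixed strategies, $H$ its affine hull, and $d=m-1$. Balls,
interiors, boundaries and volumes are relative to $H$, and $\|\cdot\|$ is the
Euclidean norm. The utilities $U_P(h,y)$ and $U_A(h,y)$ are linear in $h$. We scale
$U_P$ to take values in $[0,1]$ on $\Delta$. The principal knows $U_P$ but not
$U_A$. Let $\BR(p)=\arg\max_i U_A(p,i)$ and $P_i=\{p\in\Delta:i\in\BR(p)\}$. The
Stackelberg value is
\[
\Vst=\max_i\max_{h\in P_i}U_P(h,i)=U_P(\hst,\yst),
\qquad\text{where }\hst\in P:=P_{\yst}.
\]

\paragraph{Calibrated agents.}
In round $t\le T$ the principal chooses $h_t\in\Delta$. Without seeing it, the
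agent forms a forecast $p_t\in\Delta$ and plays $y_t\in\BR(p_t)$, which the
principal observes. Ties are broken by a fixed order or uniformly at random. Let
$w_i(p)$ be the resulting probability of action $i$ under forecast $p$. The agent
is \emph{adaptively calibrated with rate $r$} if, against any principal, with
probability at least $1-\delta$,
\begin{equation}\label{eq:cal}
\Big\|\sum_{t\in I}w_i(p_t)(h_t-p_t)\Big\|_\infty\le |I|\,r(|I|)
\qquad\text{for all intervals $I\subseteq[T]$ and all $i$.}
\end{equation}
The function $r$ may depend on $\delta$ and $T$. It includes the additive slack in
the definition of~\cite{HPY}.\footnote{That definition normalizes by $|I|-1$
instead of $|I|$, which only shifts the argument of $r$.} We write
$\bar U=\frac1T\sum_{t\le T}U_P(h_t,y_t)$ for the principal's average utility.

The learning results, but not the upper bound, use the regularity condition
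of~\cite{HPY}.

\begin{assumption}[Regularity]\label{ass:reg}
The polytope $P$ contains a ball of radius $\eta>0$, and no other action gives the
agent the same payoff vector as $\yst$.
\end{assumption}

The second clause is implicit in~\cite{HPY}, whose proofs treat distinct polytopes
as non-overlapping. It is needed, since a duplicate of $\yst$ that wins ties could
pay the principal nothing. (A duplicate that loses every tie can be deleted.) For
$i\ne\yst$, the affine function $U_A(\cdot,\yst)-U_A(\cdot,i)$ is nonnegative on
$P$ and not identically zero. Hence \emph{$P_i$ does not meet the interior of
$P$}. Note that $\eta\le1$. We let $\nu$ be the volume of a ball of radius
$\eta/2$ divided by the volume of $\Delta$.

\section{Principal's learning algorithms}

We begin with the upper bound. The argument is that of~\cite{HPY}.

\begin{theorem}\label{thm:upper}
For every principal, $\bar U\le\Vst+km\,r(T)$ with probability at least $1-\delta$
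under deterministic tie-breaking. Under random tie-breaking,
$\bar U\le\Vst+km\,r(T)+\sqrt{\ln(1/\delta)/T}$ with probability at least $1-2\delta$.
\end{theorem}

\begin{proof}
If $w_i(p_t)>0$ then $p_t\in P_i$, so $U_P(p_t,i)\le\Vst$. By linearity
and~\eqref{eq:cal},
\[
\sum_{t,i}w_i(p_t)U_P(h_t,i)
\le T\Vst+\sum_i\Big\langle U_P(\cdot,i),\sum_t w_i(p_t)(h_t-p_t)\Big\rangle
\le T\Vst+km\,T\,r(T).
\]
Under deterministic tie-breaking the left side equals $T\bar U$. Under random
tie-breaking the two differ by a martingale, and Azuma--Hoeffding applies.
\end{proof}

The matching lower bound has an asymptotic form and a quantitative form.

\begin{theorem}\label{thm:limit}
There is a deterministic algorithm, which uses neither $r$ nor $\eta$, with the
following guarantee. If $r(\lceil\sqrt T\rceil)\to0$ as $T\to\infty$, then
$\bar U\ge\Vst-o(1)$ with probability at least $1-\delta-2/T$.
\end{theorem}

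\begin{theorem}\label{thm:rate}
Let $0<\eps\le1/4$, and let $L\ge\eps^{-2}\ln T$ be an integer with
$r(L)\le\eps^2\eta^3/(768\,k\,m^{3/2})$. There is an algorithm, taking polynomial
time per step, for which
\[
\E[\bar U]\ \ge\ \Vst-20\eps-\delta
-O\Big(\frac{m^2L\log(1/\eps)}{\nu\,\eta^4\eps^4\,T}\Big).
\]
\end{theorem}

Substituting values for $\eps$ and $L$ gives the following
(Appendix~\ref{app:rate}). Its constants depend on $C$ and $\beta$.

\begin{corollary}\label{cor:rate}
Suppose $r(\ell)\le C\ell^{-1/\beta}$ for all $\ell$. The principal can guarantee
\begin{equation}\label{eq:hpy}
\Vst-\E[\bar U]\le\delta+O\Big(k^{\frac1{14}}m\,\eta^{-\frac{13}{14}}T^{-\frac1{14\beta}}
+\nu^{-1}k^{\frac\beta{14}}m^{\beta}\eta^{-\frac{13\beta}{14}}T^{-\frac1{14}}\log T\Big).
\end{equation}
For a fixed game she can also guarantee
$\Vst-\E[\bar U]\le\delta+O(T^{-1/(2\beta+5)}\log^2T)$.
\end{corollary}

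Inequality~\eqref{eq:hpy} is the bound of \cite[Theorem 3.2]{HPY}, with a factor
$\sqrt m$ removed from its second term.\footnote{That theorem prints the
calibration rate as $t^{-\beta}$, but its proof and its bound use $t^{-1/\beta}$.
Its proof conditions on~\eqref{eq:cal}, so $\delta$ does not appear there. Its
quantity $\mathrm{Volume}(\eta/2)$ serves as the probability of hitting a ball,
which is our $\nu$. Reading it as an unnormalized volume only weakens that bound,
up to a constant, because $\Delta$ has volume at most $\sqrt2$.}

\subsection{Holding a strategy}

Both algorithms divide time into \emph{blocks} of $L$ rounds, and \emph{hold} a
single strategy throughout each block. A final incomplete block is played
arbitrarily and counted as lost. The following lemma is our only further use of
calibration in finite games. Put
\[
\kappa=k\sqrt m\,r(L),\qquad \tau=\sqrt{(\ln T)/L}.
\]

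\begin{lemma}\label{lem:hold}
With probability at least $1-\delta-2/T$, every block has the following property.
If $h\notin\partial P$ is the strategy held and $q$ is the fraction of responses
equal to $\yst$, then
\begin{equation}\label{eq:hold}
\big|q-\ind{h\in P}\big|\le\tau+\frac{\kappa}{\dist(h,\partial P)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $n_i=\sum_t w_i(p_t)$, summed over the block. By Azuma--Hoeffding,
$|q-n_{\yst}/L|\le\tau$ except with probability $2/T^2$. Take a union bound over
the blocks, and assume~\eqref{eq:cal}.

Call an action $i$ \emph{wrong} if $h\in P$ and $i\ne\yst$, or if $h\notin P$ and
$i=\yst$. For a wrong $i$, the polytope $P_i$ is at distance at least
$\dist(h,\partial P)$ from $h$. If $n_i>0$, the mean forecast
$\bar p_i=\sum_t w_i(p_t)p_t/n_i$ lies in $P_i$ by convexity. So~\eqref{eq:cal} gives
\[
n_i\dist(h,\partial P)\le n_i\|h-\bar p_i\|\le\sqrt m\,L\,r(L).
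\]
Finally, $|n_{\yst}/L-\ind{h\in P}|$ is the sum of $n_i/L$ over the wrong actions.
\end{proof}

\subsection{Choosing from a list}

Given a list of $K$ strategies, the rule \textsc{Greedy} starts each entry with
score $1$. In each block it holds an entry of highest score. It then replaces that
score by the average utility earned in the block.

\begin{lemma}\label{lem:greedy}
Let $\theta\le1$. If some entry earns at least $\theta$ in every block in which it
is held, then \textsc{Greedy} earns less than $\theta$ in at most $K-1$ blocks.
\end{lemma}

\begin{proof}
The score of that entry never falls below $\theta$. So any other entry that once
earns less than $\theta$ is never held again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Fix a dense sequence in $\Delta$, such as the rational points in order of
denominator. Run \textsc{Greedy} on its first $K=\lceil T^{1/4}\rceil$ terms with
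$L=\lceil\sqrt T\rceil$. Given $\eps>0$, some term $h$ lies in the interior of $P$
and has $U_P(h,\yst)\ge\Vst-\eps$, since $P$ is the closure of its interior. We
have $\kappa,\tau\to0$. So for large $T$ this term is on the list, and on the event
of Lemma~\ref{lem:hold} it earns at least $\Vst-2\eps$ whenever it is held.
Lemma~\ref{lem:greedy} gives $\bar U\ge\Vst-2\eps-KL/T$, and $KL/T\to0$.
\end{proof}

\subsection{Building a short list}

The algorithm for Theorem~\ref{thm:rate} runs Algorithm~\ref{alg:trial}
$K=\lceil 2\nu^{-1}\ln(1/\eps)\rceil$ times. It then runs \textsc{Greedy} on the
$K$ outputs until time $T$. The parameters are
\[
R=\frac4\eta,\qquad \sigma=\frac\eps R,\qquad M=\frac{3mR^2}{\eps},\qquad
\alpha=\frac{\eps}{M^2},\qquad N=\Big\lceil\frac{M^2}{\eps^2}\Big\rceil .
\]
In this notation, the hypotheses of the theorem say that $\tau\le\eps$ and
$\kappa\le\eps^2/(12mR^3)$.

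\begin{algorithm}[ht]
\caption{Gradient ascent with random dilution}\label{alg:trial}
\DontPrintSemicolon
Draw $c$ uniformly from $\Delta$ and hold it. Let $y$ be the most frequent response.\;
Set $u=U_P(\cdot,y)\in[0,1]^m$ and $x_1=c$. Write $D_s(z)=(z+sc)/(1+s)$.\;
\For{$n=1,\dots,N$}{
Draw $s_n$ uniformly from $[0,R]$, and independently a uniform unit vector $Z_n$
parallel to $H$.\;
Let $z_n=x_n+\sigma Z_n$. If $D_{s_n}(z_n)\in\Delta$, hold it.\;
Set $b_n=0$ if it was held and more than half the responses were $y$. Otherwise set $b_n=1$.\;
Let $v_n=u-(2dR/\sigma)\,b_nZ_n$, and let $x_{n+1}$ be the point of $\Delta$
nearest to $x_n+\alpha v_n$.\;
}
\Return $\hat h=D_{9\eps}(\bar x)$, where $\bar x=\frac1N\sum_{n\le N}x_n$.\;
\end{algorithm}

In words, the principal moves along her own payoff vector, and steps away from any
perturbation that fails to produce the response $y$. The analysis uses one
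identity. Let $W$ and $Z$ be uniform in the unit ball and on the unit sphere of
the $d$-dimensional space parallel to $H$. For continuous $\phi:H\to\R$, the
function $x\mapsto\E\,\phi(x+\sigma W)$ is differentiable, and
\begin{equation}\label{eq:div}
\nabla_x\,\E\,\phi(x+\sigma W)=\frac d\sigma\,\E[\phi(x+\sigma Z)Z].
\end{equation}
This is the divergence theorem on a ball of radius $\sigma$, whose ratio of surface
area to volume is $d/\sigma$; see~\cite{FKM}.

\begin{lemma}\label{lem:trial}
Suppose that every block satisfies~\eqref{eq:hold} with certainty. Condition on
any earlier history and on a choice of $c$ with $B(c,\eta/2)\subseteq P$. With
probability at least $1/2$, the output $\hat h$ earns at least $\Vst-19\eps$ in
every block in which it is held.
\end{lemma}

\begin{proof}
Since $\dist(c,\partial P)\ge2/R$, inequality~\eqref{eq:hold} gives $y=\yst$.

\medskip\noindent\emph{Step 1: the penalty.}
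Write $P=\{z\in H:a_j(z)\le0\text{ for all }j\}$ with finitely many affine
functions $a_j$, scaled so that $a_j(c)=-1$. Each $a_j$ is nonpositive on
$B(c,2/R)$, so it is $(R/2)$-Lipschitz. Thus $g=\max_ja_j$ is convex and
$(R/2)$-Lipschitz, and it vanishes on $\partial P$. For $s\ge0$ we have
$g(D_s(z))=(g(z)-s)/(1+s)$. Therefore
\begin{equation}\label{eq:dil}
D_s(z)\in P\iff s\ge g(z),
\qquad\text{and}\qquad
\dist(D_s(z),\partial P)\ge\frac{|g(z)-s|}{R^2}\quad\text{if }s\le R,
\end{equation}
where we used $1+s\le2R$. Let $\phi=\max(g,0)$, and define the concave function
$f(z)=\ip uz-2\phi(z)$. Then $f(\hst)=\Vst$. For $x\in\Delta$, the point
$D_{\phi(x)}(x)$ lies in $P$, so
$\ip ux\le\ip{u}{x+\phi(x)c}\le(1+\phi(x))\Vst\le\Vst+\phi(x)$. Hence
\begin{equation}\label{eq:pen}
\Vst-f(x)\ge\phi(x)\ge0\qquad\text{for all }x\in\Delta .
\end{equation}

\noindent\emph{Step 2: one bit estimates the penalty.}
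Let $\xi=4\kappa R^2$. If $|g(z_n)-s_n|>\xi$, then by~\eqref{eq:dil} the point
$D_{s_n}(z_n)$ is farther than $4\kappa$ from $\partial P$. The right side
of~\eqref{eq:hold} is then below $1/2$, so $b_n=\ind{s_n<g(z_n)}$. This also holds
when the point is outside $\Delta$, since it is then outside $P$. So in all cases
\[
\ind{s_n<g(z_n)-\xi}\le b_n\le\ind{s_n\le g(z_n)+\xi}.
\]
Moreover $g(z_n)\le R$, because $\|z_n-c\|\le\sqrt2+\sigma\le2$. Let $\E_n$ denote
expectation given the history before step $n$. Integrating over $s_n$ gives
\begin{equation}\label{eq:bit}
\big|R\,\E_n[b_n\mid Z_n]-\phi(z_n)\big|\le\xi .
\end{equation}

\noindent\emph{Step 3: ascent.}
The function $F(x)=\E f(x+\sigma W)$ is concave. It satisfies $f-\eps\le F\le f$,
because $2\phi$ is convex and $R$-Lipschitz. By~\eqref{eq:div} and~\eqref{eq:bit},
the component of $\E_n[v_n]$ parallel to $H$ is within
$2d\xi/\sigma\le2\eps/3$ of $\nabla F(x_n)$. Since $\|\hst-x_n\|\le\sqrt2$,
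\[
\E_n\ip{v_n}{\hst-x_n}\ \ge\ F(\hst)-F(x_n)-\eps\ \ge\ \Vst-f(x_n)-2\eps .
\]
On the other hand, $\|v_n\|\le M$, and projecting onto $\Delta$ does not increase
the distance to $\hst$. Thus
\[
2\alpha\ip{v_n}{\hst-x_n}\le\|x_n-\hst\|^2-\|x_{n+1}-\hst\|^2+\alpha^2M^2 .
\]
Average over $n$ and use the concavity of $f$ to obtain
\[
\E[\Vst-f(\bar x)]\le2\eps+\frac1{\alpha N}+\frac{\alpha M^2}2\le4\eps .
\]

\noindent\emph{Step 4: the output.}
By~\eqref{eq:pen} and Markov's inequality, $\Vst-f(\bar x)\le8\eps$ with probability
at least $1/2$. In that case $g(\bar x)\le8\eps$ and $\ip u{\bar x}\ge\Vst-8\eps$.
By~\eqref{eq:dil}, $\hat h$ lies in $P$ at distance at least $\eps/R^2$ from
$\partial P$. So~\eqref{eq:hold} gives $q\ge1-2\eps$ whenever $\hat h$ is held.
Also $\ip u{\hat h}\ge\ip u{\bar x}/(1+9\eps)\ge\Vst-17\eps$. Each such block
therefore earns at least $q\ip u{\hat h}\ge\Vst-19\eps$.
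\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Modify the interaction as follows. In the first block that
violates~\eqref{eq:hold}, and in all later blocks, replace the agent's responses by
exact best responses to the strategy held. In the modified process~\eqref{eq:hold}
always holds, and each random draw of the principal is still independent of the
past. By Lemma~\ref{lem:hold}, the two processes coincide with probability at least
$1-\delta-2/T$. So it suffices to analyze the modified one. We may assume
$K(N+2)L\le T$, as the bound is otherwise trivial.

By Assumption~\ref{ass:reg}, a uniform $c$ satisfies $B(c,\eta/2)\subseteq P$ with
probability at least $\nu$. Each run of Algorithm~\ref{alg:trial} thus produces an
output as in Lemma~\ref{lem:trial} with probability at least $\nu/2$, whatever
happened before. All $K$ runs fail with probability at most $(1-\nu/2)^K\le\eps$.
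Suppose that one succeeds. The runs use at most $K(N+1)$ blocks. By
Lemma~\ref{lem:greedy}, all but $K$ of the remaining blocks, counting the
incomplete one, earn at least $\Vst-19\eps$. Altogether,
\[
\E[\bar U]\ge\Vst-20\eps-\delta-\frac{K(N+2)L+2}{T},
\]
where $K=O(\nu^{-1}\log(1/\eps))$ and $N=O(m^2\eta^{-4}\eps^{-4})$. Each step
requires only sampling, counting responses, and either a projection onto the
simplex or an update to a heap of $K$ scores.
\end{proof}

\section{Continuous Games}\label{sec:continuous}

Now let strategies and forecasts range over a compact convex set $X\subset\R^m$.
As in \cite[Section 5]{HPY}, assume that $U_P(x,y)\in[0,1]$ is concave and
$L_1$-Lipschitz in $x$ and is $L_2$-Lipschitz in $y$. Assume also that $\BR$ is
single-valued and $L_{\BR}$-Lipschitz. Put $\Lambda=L_2L_{\BR}$ and
$\Vst=\max_xU_P(x,\BR(x))$. The agent satisfies~\eqref{eq:cal} for a partition of
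unity $w_1,\dots,w_J$ on $X$ whose supports have diameter at most $\rho$. By
compactness, continuous partitions of this kind exist for every $\rho>0$.

\begin{theorem}\label{thm:cont}
Suppose $r(T)\to0$ and $r(\lceil\sqrt T\rceil)\to0$. With probability at least
$1-\delta$, any given principal has $\bar U\le\Vst+\Lambda\rho+o(1)$. With the same
probability, the algorithm of Theorem~\ref{thm:limit}, run on a dense sequence in
$X$, has $\bar U\ge\Vst-\Lambda\rho-o(1)$.
\end{theorem}

\begin{proof}
Assume~\eqref{eq:cal} and fix an interval $I$. Let
$\lambda_i=\frac1{|I|}\sum_{t\in I}w_i(p_t)$, and omit the bins with $\lambda_i=0$.
Let $\bar p_i$ and $\bar h_i$ be the means of $p_t$ and $h_t$ with weights
$w_i(p_t)$. Then $e:=\sum_i\lambda_i\|\bar h_i-\bar p_i\|\le J\sqrt m\,r(|I|)$.
Whenever $w_i(p_t)>0$ we have $\|p_t-\bar p_i\|\le\rho$. So the average utility on
$I$ is within $\Lambda\rho$ of
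\[
S=\frac1{|I|}\sum_i\sum_{t\in I}w_i(p_t)\,U_P(h_t,\BR(\bar p_i)).
\]
By concavity, $S\le\sum_i\lambda_iU_P(\bar h_i,\BR(\bar p_i))\le\Vst+L_1e$. Taking
$I=[T]$ proves the upper bound. If $h$ is held on $I$, then
$S\ge U_P(h,\BR(h))-\Lambda e$. The dense sequence contains points at which the
continuous function $U_P(h,\BR(h))$ is arbitrarily close to $\Vst$, so
Lemma~\ref{lem:greedy} proves the lower bound.
\end{proof}

This gives the two limits in \cite[Theorem 5.2]{HPY}, with a different algorithm
and without assuming that $U_P(h,\BR(h))$ is concave.

\section{Discussion and Future Directions}

Learning from a calibrated agent rests on three facts. Calibration reveals
membership in $P$ away from its boundary, dilution turns membership into a convex
penalty, and realized payoffs suffice to choose among candidates.

\paragraph{Knowing the calibration rate.}
The algorithm of~\cite{HPY} needs a bound on $r$, and its authors raise this
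requirement as a direction for further work. Theorem~\ref{thm:limit} shows that
convergence does not need such a bound. Our finite-time guarantee still uses $r$
and $\eta$ to set its parameters.

\paragraph{Optimal rates.}
We have not tried to optimize the exponent $1/(2\beta+5)$, and we do not know the
best one. As in~\cite{HPY}, the bound contains the factor $1/\nu$, which is
exponential in $m$. It arises only from the search for a starting point.

\appendix
\section{Proof of Corollary~\ref{cor:rate}}\label{app:rate}

We may assume $\beta\ge1$, because no agent is calibrated faster when $\delta<1/2$.
To see this, consider two plays that agree before round $\ell$ and use different
vertices of $\Delta$ in round $\ell$. They have the same forecasts up to round
$\ell$, and with positive probability both satisfy~\eqref{eq:cal}. For an action
with $w_i(p_\ell)\ge1/k$, the two sums over $[1,\ell]$ differ by at least $1/k$ in
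the sup norm. Hence $r(\ell)\ge1/(2k\ell)$.

Since $\beta\ge1$, the hypotheses of Theorem~\ref{thm:rate} hold for some
$L=O\big((km^{3/2}\eta^{-3}\eps^{-2})^\beta\log T\big)$. The theorem gives
\begin{equation}\label{eq:tradeoff}
\Vst-\E[\bar U]\le\delta+20\eps+
O\Big(\frac{k^\beta\,m^{3\beta/2+2}\,\log(1/\eps)\log T}
{\nu\,\eta^{3\beta+4}\,\eps^{2\beta+4}\,T}\Big).
\end{equation}
In each of the two choices below, the claim is trivial if $\eps>1/4$.

Taking $\eps=T^{-1/(2\beta+5)}$ proves the second claim. For the first, take
$\eps=k^{1/14}m\,\eta^{-13/14}T^{-1/(14\beta)}$, so that
$T=(k\,m^{14}\eta^{-13}\eps^{-14})^\beta$. We have $\log(1/\eps)\le1/\eps$, and the
exponents $3\beta/2+2$, $3\beta+4$ and $2\beta+5$ are all at most $13\beta$. So the
last term of~\eqref{eq:tradeoff} is
\[
O\Big(\frac{(k\,m^{14}\eta^{-13}\eps^{-13})^\beta\log T}{\nu\,T}\Big)
=O\Big(\frac{\eps^\beta\log T}{\nu}\Big),
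\]
which is the second term inside the $O(\cdot)$ in~\eqref{eq:hpy}. \qed

\end{document}
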